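\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\uE}{\overline{E}}
\newcommand{\lE}{\underline{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}}

\title{A Koml\'os Lemma and Exact Duality for\\ Non-dominated Submodular Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
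We prove a Koml\'os lemma for sets of probability measures that need not be dominated. If the upper expectation is submodular, as it is for the $2$-alternating capacities of robust statistics, then every bounded sequence of random variables has forward convex combinations for which the reverse Fatou inequality holds. The same is true for Wasserstein balls and for models of dependence uncertainty. For convex compact models with this property we obtain a Kramkov--Schachermayer theorem against an arbitrary analytic set of pricing measures, and Kantorovich duality with dual attainment for Borel costs and uncertain marginals. The optimizers are Borel, and no medial limits or other additional axioms are used. Both dualities fail for general convex compact models. \\
{\bf Keywords:} non-dominated set of probability measures, Koml\'os lemma, submodularity, robust utility maximization, optimal transport, bipolar theorem \\
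{\bf MSC2020:} 28A12, 46E30, 49Q22, 62C20, 91G10 \\
{\bf JEL:} C65, D81, G11
\end{abstract}

\section{Introduction}

Convex duality on $L^0_+(P)$ rests on two facts. The bipolar theorem of \cite{BS1999} identifies the dual domain. The lemma of Koml\'os \cite{K1967}, usually in the form \cite[Lemma A1.1]{DS1994}, produces optimizers: every sequence of non-negative random variables has forward convex combinations which converge almost surely in $[0,\infty]$. Together they yield the theory of utility maximization in \cite{KS1999,KS2003}.

Langner and Svindland \cite{LS} extend the first fact to an arbitrary set $\cP$ of probability measures. A set of non-negative random variables has a bipolar representation if and only if it is convex, solid, sequentially order closed, and $\cP$-sensitive. They name a dual theory of robust utility maximization as a goal. They also reduce the transport duality with uncertain marginals of \cite{BK2019} to the closedness and sensitivity of a certain set, and settle two special cases. For both problems the second fact is missing, and without domination it is false. If $\cP$ contains all Dirac measures on $\{0,1\}^\N$, then no forward convex combinations of the coordinates converge quasi surely. The usual substitute is Mokobodzki's medial limit \cite{M1973}. It produces only universally measurable objects, and its existence cannot be proved in ZFC \cite{L2009}.

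Our starting point is that these problems do not need convergence. The constraints pass to lower limits by Fatou's lemma. Writing $\uE=\sup_{P\in\cP}E_P$, it is therefore enough to find, for every bounded sequence $(X_n)$, forward convex combinations $(Y_n)$ such that
\begin{equation}\label{eq:intro}
\uE\Big[\limsup_{n}Y_n\Big]\le\limsup_{n}\uE[X_n].
\end{equation}
We call this the \emph{Koml\'os property} of $\cP$. Theorem~\ref{thm:komlos} shows that it holds, on any measurable space, whenever $\uE$ is submodular. This covers the capacities of Huber and Strassen \cite{HS1973}, which underlie Choquet expected utility \cite{S1989} and include contamination, total variation, and Prokhorov neighborhoods. The property also holds for Wasserstein balls, and it passes from compact sets of marginals to the set of their couplings.

We draw two conclusions. The first is a robust Kramkov--Schachermayer theorem. For submodular $\cP$, an optimal payoff exists in every convex set of payoffs which contains $1$ and is closed under lower limits, under the growth condition of \cite{KS2003} (Theorem~\ref{thm:exist}). If $\cP$ is convex and compact and the set of payoffs is the polar of an analytic set of measures, then the value functions are conjugate and the minimax identity holds (Theorem~\ref{thm:dual}). For utilities bounded from above, the Koml\'os property suffices in place of submodularity. The second conclusion is Kellerer's duality theorem \cite{K1984} for $d$ convex compact sets of marginals, of which all but one have the Koml\'os property. It holds for all non-negative Borel costs, with Borel optimal potentials (Theorem~\ref{thm:transport}).

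Some restriction on $\cP$ is necessary: in Section~\ref{sec:counter} both dualities fail for a convex compact model. Models of volatility uncertainty are in general not submodular, and we prove nothing about them in the role of the priors. They are allowed as the set of pricing measures, and as one of the sets of marginals.

Robust utility maximization in dominated models is treated in \cite{S2005,SW2005}, where \cite{S2005} uses the Huber--Strassen theory. Without domination, \cite{N2016} uses dynamic programming in discrete time, \cite{DK2013} treats bounded utilities under drift and volatility uncertainty, and \cite{BCK2019} uses medial limits. The closest abstract result is \cite{BKN2021}. It does not require submodularity, but it assumes that the priors and the pricing measures are both compact and that a bipolar relation holds for continuous payoffs. Its optimizers are obtained from a medial limit and lie in an enlargement of the set of payoffs. In statistics, Theorem~\ref{thm:dual} gives maximin tests and optimal e-variables for an arbitrary analytic null hypothesis. In \cite{HS1973} both hypotheses are $2$-alternating, and in \cite{LRR2025} the alternative is a single measure.

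Several ideas are borrowed. The proof of Theorem~\ref{thm:komlos} combines the strict convexity argument behind \cite[Lemma A1.1]{DS1994} with Choquet's uncrossing of unions and intersections \cite{C1954}. Order bounded convex combinations appear, for dominated models, in \cite{DO2019}. The passage from compact to analytic sets by capacitability follows \cite{K1984}, see also \cite{BCK2019}. The tail estimate in Lemma~\ref{lem:usc} adapts an argument of \cite{KS2003}, and Section~\ref{sec:counter} uses a category argument of the kind by which Blackwell \cite{B1980} showed that limits in probability cannot be identified by a Borel map.

Section~\ref{sec:prelim} fixes the notation and recalls two classical theorems. Section~\ref{sec:komlos} contains the Koml\'os lemma. Utility maximization is studied in Section~\ref{sec:utility} and mass transport in Section~\ref{sec:transport}. Section~\ref{sec:counter} gives the counterexample, and Section~\ref{sec:appl} contains applications.

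\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Basics}\label{sec:basics}

Let $(\Omega,\mathcal F)$ be a measurable space and $\fP(\Omega)$ the set of probability measures on it. A \emph{model} is a non-empty set $\cP\subseteq\fP(\Omega)$. Its upper and lower expectations are
\[
\uE[X]:=\sup_{P\in\cP}E_P[X],\qquad \lE[X]:=\inf_{P\in\cP}E_P[X].
\]
We write $\cL^\infty$ for the bounded measurable functions and $\cL_+$ for the measurable functions with values in $[0,\infty]$. We work with functions rather than equivalence classes, so all inequalities are pointwise. We set $0\cdot\infty=0$ and $\nu[X]:=\int X\,d\nu$. For a finite measure $\nu$, the symbol $d\nu/dP$ denotes the density of the part of $\nu$ which is absolutely continuous with respect to $P$.

A \emph{system of weights} is an array $w=(w_{n,k})_{n,k\in\N}$ of non-negative numbers such that each row has sum one and finitely many non-zero entries, and $w_{n,k}=0$ for $k<n$. The corresponding \emph{forward convex combinations} of a sequence $X=(X_n)$ are
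\[
(wX)_n:=\sum_k w_{n,k}X_k .
\]
Forward convex combinations of a subsequence of $X$, or of $wX$, are forward convex combinations of $X$. Moreover, $\limsup_n(wX)_n\le\limsup_nX_n$.

A Polish space carries its Borel $\sigma$-algebra, and sets of measures on it carry the weak topology. A \emph{compact model} is a convex and weakly compact model on a Polish space. A function $h$ is \emph{upper semianalytic} if all sets $\{h>t\}$ are analytic; every Borel function is. Analytic sets are universally measurable and have the Baire property \cite{K1995}.

Every Polish space is a $G_\delta$ subset of a compact metric space. When measures are extended to the larger space, compact models remain compact, analytic sets of measures remain analytic, and $\uE$ ignores the new points. In the duality proofs we may therefore assume that the underlying spaces are compact.

\subsection{Submodular Models}

\begin{defi}
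A map $\rho\colon\cL^\infty\to\R$ is a \emph{submodular risk functional} if
\begin{enumerate}
\item $\rho$ is increasing and convex, and $\rho(X+m)=\rho(X)+m$ for $m\in\R$;
\item $\rho(X_n)\uparrow\rho(X)$ whenever $X_n\uparrow X$ in $\cL^\infty$;
\item $\rho(X\vee Y)+\rho(X\wedge Y)\le\rho(X)+\rho(Y)$ for all $X,Y\in\cL^\infty$.
\end{enumerate}
A model is \emph{submodular} if $\uE$ satisfies 3. Note that $\uE$ always satisfies 1.\ and 2.
\end{defi}

\begin{exmp}\label{ex:sub}
\begin{enumerate}
\item Let $\Omega$ be Polish. Let $c$ be an increasing set function with $c[\emptyset]=0$ and $c[\Omega]=1$, which is continuous along increasing sequences of Borel sets and along decreasing sequences of closed sets. Assume that $c$ is $2$-alternating, that is,
\[
c[A\cup B]+c[A\cap B]\le c[A]+c[B].
\]
By \cite[Section 2]{HS1973}, $\cP:=\{P\colon P\le c\}$ is a compact model, and $\uE[X]=\int_0^\infty c[X>t]\,dt$ for bounded upper semicontinuous $X\ge0$. Approximating level sets from within by compact sets extends this formula to bounded Borel $X\geq0$. Hence $\cP$ is submodular. Examples on a compact space are the contamination, total variation, and Prokhorov neighborhoods of a probability measure. They are typically not dominated.

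\item Let $\Omega=\R^d$, $P_0\in\fP(\Omega)$, $p\ge1$, and $\lambda\ge0$. Then
\[
\rho_\lambda(X):=\int\sup_{y}\big(X(y)-\lambda|x-y|^p\big)\,P_0(dx)
\]
is a submodular risk functional. The integrand is bounded and upper semianalytic. For $X\vee Y$ it equals the maximum of the integrands for $X$ and $Y$, and for $X\wedge Y$ it is at most their minimum.
\end{enumerate}
\end{exmp}

\begin{lem}\label{lem:layer}
If $\cP$ is submodular, $Z\in\cL^\infty$, and $L\in\R$, then
\[
\lE[Z]=\lE[Z\wedge L]+\lE[(Z-L)^+].
\]
\end{lem}
\begin{proof}
Superadditivity of $\lE$ gives ``$\ge$''. Submodularity, applied to $-Z$ and $-L$, gives $\lE[Z]+L\le\lE[Z\wedge L]+\lE[Z\vee L]$, and $Z\vee L=L+(Z-L)^+$.
\end{proof}

\subsection{Capacitability and Minimax}

We use the following theorems of Choquet \cite{C1959} and Fan \cite{F1953}.

\begin{thm}\label{thm:choquet}
Let $\Phi$ be an increasing real-valued function on all subsets of a compact metric space. Suppose that $\Phi(A_n)\to\Phi(A)$ whenever $A_n\uparrow A$, and whenever the $A_n$ are compact and $A_n\downarrow A$. Then $\Phi(A)=\sup\{\Phi(K)\colon K\subseteq A\text{ compact}\}$ for every analytic set $A$.
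\end{thm}

\begin{thm}\label{thm:fan}
Let $K$ be a non-empty compact convex subset of a Hausdorff topological vector space, and let $Z$ be a non-empty convex set. If $G\colon K\times Z\to\R$ is convex and lower semicontinuous in the first variable and concave in the second, then $\min_K\sup_ZG=\sup_Z\min_KG$.
\end{thm}

\section{The Koml\'os Property}\label{sec:komlos}

\begin{defi}\label{def:komlos}
A model has the \emph{Koml\'os property} if for every uniformly bounded sequence $(X_n)\subseteq\cL^\infty$ and every $\varepsilon>0$ there is a system of weights $w$ such that
\[
\uE\Big[\limsup_n(wX)_n\Big]\le\limsup_n\uE[X_n]+\varepsilon .
\]
\end{defi}

Lemma~\ref{lem:diag} will show that $\varepsilon$ can be removed, as in \eqref{eq:intro}.

\subsection{A Koml\'os Lemma for Submodular Functionals}

\begin{thm}\label{thm:komlos}
Let $\rho$ be a submodular risk functional on an arbitrary measurable space, let $(X_n)\subseteq\cL^\infty$ be uniformly bounded, and let $\varepsilon>0$. Then there is a system of weights $w$ such that
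\[
\rho\Big(\sup_n(wX)_n\Big)\le\liminf_n\rho(X_n)+\varepsilon .
\]
\end{thm}

In the classical argument, two near-minimizers of a strictly convex integral functional are close to each other. Here they may be far apart, but their maximum still has almost minimal risk. We isolate this step.

\begin{lem}\label{lem:max}
Let $b,\delta>0$, and set $\theta(t):=t+\delta t^2$ and $\kappa:=\delta(1+2\delta b)^{-2}$. Let $K\subseteq\cL^\infty$ be a convex set of functions with values in $[0,b]$, and let $m:=\inf_{Y\in K}\rho(\theta(Y))$. Suppose that $0<\gamma\le\kappa^{-2}$ and that $Y,Y'\in K$ satisfy $\rho(\theta(Y))\le m+\gamma$ and $\rho(\theta(Y'))\le m+\gamma$. Then
\[
\rho\big(\theta(Y)\vee\theta(Y')\big)\le m+e(\gamma),\qquad e(\gamma):=2\gamma+(1+\kappa^{-1})\sqrt\gamma .
\]
\end{lem}
\begin{proof}
Put $Z:=\theta(Y)$, $Z':=\theta(Y')$, $W:=(Z+Z')/2$, and $D:=|Z-Z'|/2$. Since $\theta$ is $(1+2\delta b)$-Lipschitz on $[0,b]$,
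\[
\theta\Big(\frac{Y+Y'}2\Big)=W-\frac\delta4(Y-Y')^2\le W-\kappa D^2 .
\]
As $(Y+Y')/2\in K$, this gives $\rho(W-\kappa D^2)\ge m$. Convexity of $\rho$ gives $\rho(W)\le m+\gamma$. For $t:=\gamma^{-1/2}\ge\kappa$, another use of convexity yields
\[
m\le\rho(W-\kappa D^2)\le\Big(1-\frac\kappa t\Big)(m+\gamma)+\frac\kappa t\,\rho(W-tD^2),
\]
and hence $\rho(W-tD^2)\ge m-t\gamma/\kappa$. Now $D\le tD^2+1/t$, so
\[
\rho(Z\wedge Z')=\rho(W-D)\ge m-\frac{t\gamma}\kappa-\frac1t=m-(1+\kappa^{-1})\sqrt\gamma .
\]
The claim follows from $\rho(Z\vee Z')\le\rho(Z)+\rho(Z')-\rho(Z\wedge Z')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:komlos}]
After adding a constant we may assume that $0\le X_n\le b$ for some $b>0$. Choose $\delta>0$ with $\delta b^2\le\varepsilon/2$, and let $\theta$, $\kappa$, and $e$ be as in Lemma~\ref{lem:max}. Let $K_n$ be the convex hull of $\{X_k\colon k\ge n\}$ and $m_n:=\inf_{Y\in K_n}\rho(\theta(Y))$. The sequence $(m_n)$ increases to a limit
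\[
m_\infty\le\liminf_n\rho(X_n)+\varepsilon/2 .
\]
Choose a decreasing sequence $\gamma_j\in(0,\kappa^{-2}]$ with $\gamma_1+\sum_je(\gamma_j)\le\varepsilon/2$. Choose $n_1<n_2<\dots$ with $m_\infty-m_{n_j}\le\gamma_j/2$, and $Y_j\in K_{n_j}$ such that $Z_j:=\theta(Y_j)$ satisfies $\rho(Z_j)\le m_\infty+\gamma_j/2$. The $Y_j$ are forward convex combinations of $(X_n)$.

Both $Y_j$ and $Y_{j+1}$ lie in $K_{n_j}$, and both $\rho(Z_j)$ and $\rho(Z_{j+1})$ are at most $m_{n_j}+\gamma_j$. By Lemma~\ref{lem:max},
\[
\rho(Z_j\vee Z_{j+1})\le m_{n_j}+e(\gamma_j)\le\rho(Z_j)+e(\gamma_j).
\]
Let $S_j:=Z_1\vee\dots\vee Z_j$. The maximum of $S_j$ and $Z_j\vee Z_{j+1}$ is $S_{j+1}$, and their minimum is at least $Z_j$. Submodularity gives
\[
\rho(S_{j+1})\le\rho(S_j)+\rho(Z_j\vee Z_{j+1})-\rho(Z_j)\le\rho(S_j)+e(\gamma_j).
\]
We sum over $j$ and use $Y_j\le Z_j$ and continuity from below:
\[
\rho\Big(\sup_jY_j\Big)\le\lim_j\rho(S_j)\le m_\infty+\gamma_1+\sum_je(\gamma_j)\le\liminf_n\rho(X_n)+\varepsilon .\qedhere
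\]
\end{proof}

\subsection{Models with the Koml\'os Property}

\begin{cor}\label{cor:models}
The following models have the Koml\'os property:
\begin{enumerate}
\item every submodular model;
\item every dominated model;
\item the Wasserstein ball on $\R^d$ which consists of the second marginals of all probability measures $\pi$ with first marginal $P_0$ and $\int|x-y|^pd\pi\le r$, where $r>0$.
\end{enumerate}
\end{cor}
\begin{proof}
1.\ is Theorem~\ref{thm:komlos}. For 2., choose forward convex combinations which converge almost surely under the dominating measure, and use bounded convergence under each $P\in\cP$.

For 3., we use the duality formula
\[
\uE[X]=\inf_{\lambda\ge0}\big(\lambda r+\rho_\lambda(X)\big),\qquad X\in\cL^\infty,
\]
see \cite{BDT2020,ZYG2025}, where $\rho_\lambda$ is as in Example~\ref{ex:sub}. Choose $\lambda_n$ with $\lambda_nr+\rho_{\lambda_n}(X_n)\le\uE[X_n]+1/n$. Since $\rho_\lambda(X)\ge\inf X$, the sequence $(\lambda_n)$ is bounded, and we may assume that $\lambda_n\to\lambda$. Let $\lambda':=\lambda+\varepsilon/(2r)$. For large $n$ we have $\rho_{\lambda'}(X_n)\le\rho_{\lambda_n}(X_n)$. Theorem~\ref{thm:komlos} therefore gives $w$ with
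\[
\rho_{\lambda'}\Big(\sup_n(wX)_n\Big)\le\limsup_n\uE[X_n]-\lambda r+\varepsilon/2 .
\]
It remains to use $\uE\le\lambda'r+\rho_{\lambda'}$.
\end{proof}

The Wasserstein ball is convex, tight, and closed, so it is a compact model. Further examples follow from Corollary~\ref{cor:couplings}.

\begin{lem}\label{lem:diag}
For each $j\in\N$, let $\uE_j$ be the upper expectation of a model with the Koml\'os property, and let $X^j=(X^j_n)_{n\in\N}$ be a uniformly bounded sequence of measurable functions on the corresponding space. Then there is one system of weights $w$ such that, for all $j$,
\[
\uE_j\Big[\limsup_n(wX^j)_n\Big]\le\limsup_n\uE_j[X^j_n].
\]
\end{lem}
\begin{proof}
Enumerate the pairs $(j,l)\in\N^2$ by $s=1,2,\dots$, and let $w^0$ be the identity matrix. Suppose that $w^{s-1}$ has been constructed and that $s$ corresponds to $(j,l)$. By convexity,
\[
\limsup_n\uE_j[(w^{s-1}X^j)_n]\le\limsup_n\uE_j[X^j_n].
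\]
Apply Definition~\ref{def:komlos} to $w^{s-1}X^j$ with $\varepsilon=1/l$. This gives a system $w^s$, whose rows are forward convex combinations of the rows of $w^{s-1}$, such that
\[
\uE_j\Big[\limsup_n(w^sX^j)_n\Big]\le\limsup_n\uE_j[X^j_n]+1/l .
\]
Let the $n$-th row of $w$ be the $n$-th row of $w^n$. For $n\ge s$ it is a convex combination of rows of $w^s$ with index at least $n$. Hence $\limsup_n(wX^j)_n\le\limsup_n(w^sX^j)_n$ for all $j$ and $s$, and the claim follows.
\end{proof}

\section{Utility Maximization under Uncertainty}\label{sec:utility}

Let $U\colon(0,\infty)\to\R$ be concave and non-decreasing, extended to $[0,\infty]$ by its limits. Throughout this section we assume:
\begin{itemize}
\item[(A)] $\cP$ is submodular, or $\cP$ has the Koml\'os property and $U$ is bounded from above.
\end{itemize}
For $X\in\cL_+$ and $L\in\R$ define
\[
I_L(X):=\inf_{P\in\cP}E_P[U(X)\wedge L],\qquad I(X):=\sup_LI_L(X).
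\]
Similarly, $E_P[U(X)]$ means $\sup_LE_P[U(X)\wedge L]$. Thus $I(X)\le\inf_PE_P[U(X)]$, with equality if $U$ is bounded from above. In Example~\ref{ex:sub}(1), $I$ is the Choquet expected utility. For $\cC\subseteq\cL_+$ the value function is
\[
u(x):=\sup_{X\in x\cC}I(X),\qquad x>0 .
\]
In the setting of Theorem~\ref{thm:dual}, replacing $I(X)$ by $\inf_PE_P[U(X)]$ does not change the value.

\subsection{Existence of Optimizers}

\begin{thm}\label{thm:exist}
Let $(\Omega,\mathcal F)$ be arbitrary. Let $\cC\subseteq\cL_+$ be convex and closed under lower limits of sequences, with $1\in\cC$. Suppose that
\begin{equation}\label{eq:growth}
\limsup_{x\to\infty}u(x)/x\le0 .
\end{equation}
Then, for every $x>0$, the value $u(x)$ is finite and there is $\hat X\in x\cC$ with $I(\hat X)=u(x)$.
\end{thm}

Condition \eqref{eq:growth} is automatic if $U$ is bounded from above. For a single measure it is the condition of \cite{KS2003}. The theorem follows by applying the next lemma to a maximizing sequence.

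\begin{lem}\label{lem:usc}
Let $\cC\subseteq\cL_+$ be convex with $1\in\cC$, assume \eqref{eq:growth}, and let $x>0$. Then $u(x)$ is finite, and every sequence $(X_n)\subseteq x\cC$ admits a system of weights $w$ such that
\[
I\Big(\liminf_n(wX)_n\Big)\ge\liminf_nI(X_n).
\]
\end{lem}
\begin{proof}
\emph{Step 1.} We show that there are numbers $\eta(L)\in[0,\infty]$ with $\eta(L)\to0$ as $L\to\infty$ such that, for all large $L$,
\begin{equation}\label{eq:tail}
I(X)\le I_L(X)+\eta(L),\qquad X\in x\cC .
\end{equation}
This is clear if $U$ is bounded from above, so let $\cP$ be submodular. For $L<L'$ put
\[
\Lambda_{L,L'}(X):=\lE\big[(U(X)\wedge L'-L)^+\big].
\]
Apply Lemma~\ref{lem:layer} to $(U(X)\wedge L')\vee(-m)$ and let $m\to\infty$. Monotone convergence under each $P$ and an exchange of two infima give
\begin{equation}\label{eq:layers}
I_{L'}(X)=I_L(X)+\Lambda_{L,L'}(X).
\end{equation}
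Thus \eqref{eq:tail} holds with $\eta(L):=\sup\{\Lambda_{L,L'}(X)\colon X\in x\cC,\ L'>L\}$, which is non-increasing in $L$. If $\eta$ does not tend to $0$, there are $\alpha>0$, functions $Z_k\in x\cC$, and numbers $U(1)\le L_1<L_1'<L_2<L_2'<\dots$ with $\Lambda_{L_k,L_k'}(Z_k)\ge\alpha$. The function $Z:=1+Z_1+\dots+Z_n$ lies in $(1+nx)\cC$. By \eqref{eq:layers} and monotonicity,
\[
u(1+nx)\ge I_{L_n'}(Z)\ge I_{L_1}(Z)+\sum_{k=1}^n\Lambda_{L_k,L_k'}(Z)\ge U(1)+n\alpha .
\]
This contradicts \eqref{eq:growth}. So \eqref{eq:tail} is proved, and it implies $U(x)\le u(x)\le L+\eta(L)<\infty$ for large $L$.

\emph{Step 2.} Let $a:=\liminf_nI(X_n)$; we may assume that $a>-\infty$. For $L,m\in\N$, the function $\varphi_{L,m}(t):=U(t+1/m)\wedge L$ is bounded, continuous, concave, and non-decreasing on $[0,\infty]$. Put $G^{L,m}_n:=-\varphi_{L,m}(X_n)$. For large $L$, \eqref{eq:tail} gives
\[
\limsup_n\uE[G^{L,m}_n]\le-a+\eta(L).
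\]
Let $w$ be given by Lemma~\ref{lem:diag} for the countably many sequences $G^{L,m}$, and set $Y:=\liminf_n(wX)_n$. Then
\[
\varphi_{L,m}(Y)=\liminf_n\varphi_{L,m}\big((wX)_n\big)\ge-\limsup_n(wG^{L,m})_n ,
\]
so $\lE[\varphi_{L,m}(Y)]\ge a-\eta(L)$. Letting $m\to\infty$ as in Step~1 gives $I_L(Y)\ge a-\eta(L)$. Finally let $L\to\infty$.
\end{proof}

\subsection{Duality}

Now let $\Omega$ be Polish, and let $\cD$ be a non-empty analytic set of measures of total mass at most one. We consider its polar
\begin{equation}\label{eq:polar}
\cC:=\{X\in\cL_+\colon\forall\nu\in\cD\ \ \nu[X]\le1\}.
\end{equation}
Let $\hat\cD$ be the set of all mixtures $\int\nu\,m(d\nu)$, where $m$ is a probability measure concentrated on $\cD$. It contains $\cD$, is closed under countable convex combinations, and has the same polar. Define
\[
V(y):=\sup_{t>0}\big(U(t)-ty\big),\qquad v(y):=\inf_{P\in\cP,\ \nu\in\hat\cD}E_P\Big[V\Big(y\frac{d\nu}{dP}\Big)\Big],\qquad y\ge0 .
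\]
The expectations are well defined because $V(y)\ge U(1)-y$.

\begin{thm}\label{thm:dual}
Let $\cP$ be a compact model satisfying (A), and let $\cC$ be given by \eqref{eq:polar}. Suppose that $v(y)<\infty$ for all $y>0$. Then the following hold for all $x,y>0$.
\begin{enumerate}
\item There is a Borel function $\hat X\in x\cC$ with $I(\hat X)=u(x)$.
\item The value functions are conjugate:
\[
u(x)=\inf_{z>0}\big(v(z)+xz\big),\qquad v(y)=\sup_{z>0}\big(u(z)-zy\big).
\]
\item The minimax identity holds:
\[
u(x)=\max_{X\in x\cC}\,\inf_{P\in\cP}E_P[U(X)]=\inf_{P\in\cP}\,\sup_{X\in x\cC}E_P[U(X)].
\]
\end{enumerate}
\end{thm}

The assumption on $v$ is automatic if $U$ is bounded from above. The proof treats $-u(x)$ as a capacity on the space of pricing measures. It needs a standard variational formula. Let $C_{++}$ denote the strictly positive continuous functions on $\Omega$.

\begin{lem}\label{lem:var}
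Let $\Omega$ be a compact metric space, $P\in\fP(\Omega)$, and $\mu$ a finite measure. Then
\[
E_P\Big[V\Big(\frac{d\mu}{dP}\Big)\Big]=\sup_{X\in C_{++}}\big(E_P[U(X)]-\mu[X]\big).
\]
\end{lem}
\begin{proof}
The definition of $V$ gives ``$\ge$''. For the converse fix $m\in\N$. The function $U$ is Lipschitz on $[1/m,m]$, and Borel functions with values in this interval are $L^1(P+\mu)$-limits of continuous ones. So we may test the right-hand side with such Borel functions. Let $X=1/m$ on a $P$-null set carrying the singular part of $\mu$. Elsewhere let $X$ be the smallest maximizer of $U(t)-t\,d\mu/dP$ over $t\in[1/m,m]$. The right-hand side is then at least $E_P[V_m(d\mu/dP)]-\mu[\Omega]/m$, where $V_m(y):=\max_{1/m\le t\le m}(U(t)-ty)$. Since $U(1)-y\le V_m(y)\uparrow V(y)$, monotone convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We may assume that $\Omega$ is compact. The set $\mathcal M$ of measures of mass at most one is then compact and metrizable.

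\emph{Step 1: weak duality.} If $X\in\cL_+$, $\nu[X]\le x$, and $y\ge0$, then the definition of $V$ gives
\begin{equation}\label{eq:weak}
E_P[U(X)]\le E_P\Big[V\Big(y\frac{d\nu}{dP}\Big)\Big]+xy .
\end{equation}
Consequently,
\begin{equation}\label{eq:chain}
u(x)\le\sup_{X\in x\cC}\inf_{P}E_P[U(X)]\le\inf_{P}\sup_{X\in x\cC}E_P[U(X)]\le\inf_{y>0}\big(v(y)+xy\big).
\end{equation}
In particular \eqref{eq:growth} holds. The set $\cC$ is convex, contains $1$, and is closed under lower limits by Fatou's lemma. So Theorem~\ref{thm:exist} gives 1.

\emph{Step 2: auxiliary problems.} Choose $P_k\in\cP$ and $\nu_k\in\hat\cD$ such that $a_k:=E_{P_k}[V(4^{-k}d\nu_k/dP_k)]<\infty$. The set $\cD_0:=\{0\}\cup\{2^{-k}\nu_k\colon k\in\N\}$ is compact. For $\cA\subseteq\mathcal M$, let $\cC_\cA$ be the polar of $\cA\cup\cD_0$ and $u_\cA$ its value function. Then $\cC_\cD=\cC$. By \eqref{eq:weak},
\[
U(x)\le u_\cA(x)\le u_\emptyset(x)\le a_k+2^{-k}x\qquad\text{for all }k .
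\]
Hence each $u_\cA$ is finite, and Lemma~\ref{lem:usc} applies to $\cC_\emptyset$.

Let $\cA_n\uparrow\cA$, and choose $X_n\in x\cC_{\cA_n}$ with $I(X_n)\ge u_{\cA_n}(x)-1/n$. Take $w$ from Lemma~\ref{lem:usc}. We have $(wX)_n\in x\cC_{\cA_n}$, so $\liminf_n(wX)_n\in x\cC_\cA$ by Fatou's lemma. It follows that
\begin{equation}\label{eq:up}
u_{\cA_n}(x)\downarrow u_\cA(x).
\end{equation}

\emph{Step 3: compact sets.} Let $\cK\subseteq\mathcal M$ be compact, and let $\cN$ be the set of mixtures of $\cK\cup\cD_0$. It is convex and compact, and its polar is $\cC_\cK$. Put
\[
u^*_\cK(x):=\sup\{\lE[U(X)]\colon X\in C_{++}\cap x\cC_\cK\}.
\]
This function is concave and non-decreasing, and $U\le u^*_\cK\le u_\cK$. Let $y\ge0$ be a supergradient of $u^*_\cK$ at $x$. If $X\in C_{++}$ and $x'>\max_{\nu\in\cN}\nu[X]$, then
\[
\lE[U(X)]\le u^*_\cK(x')\le u^*_\cK(x)+y(x'-x).
\]
Letting $x'$ decrease to the maximum, we obtain
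\[
\sup_{X\in C_{++}}\ \min_{(P,\nu)\in\cP\times\cN}\big(E_P[U(X)]-y\,\nu[X]\big)\le u^*_\cK(x)-xy .
\]
By Theorem~\ref{thm:fan} and Lemma~\ref{lem:var}, some $(P,\nu)\in\cP\times\cN$ satisfies $E_P[V(y\,d\nu/dP)]+xy\le u^*_\cK(x)$. Together with \eqref{eq:weak} this yields
\begin{equation}\label{eq:compact}
u_\cK(x)=u^*_\cK(x)=E_P\Big[V\Big(y\frac{d\nu}{dP}\Big)\Big]+xy .
\end{equation}

Now let $\cK_n\downarrow\cK$ be compact, $0<x'<x$, and $X\in C_{++}\cap x'\cC_\cK$. The open set $\{\nu\colon\nu[X]<x\}$ contains $\cK$, and hence contains $\cK_n$ for large $n$. Therefore $\lim_nu_{\cK_n}(x)\ge u^*_\cK(x')$. The concave function $u^*_\cK=u_\cK$ is continuous, so
\begin{equation}\label{eq:down}
u_{\cK_n}(x)\uparrow u_\cK(x).
\end{equation}

\emph{Step 4: capacitability.} By \eqref{eq:up} and \eqref{eq:down}, Theorem~\ref{thm:choquet} applies to $\cA\mapsto-u_\cA(x)$. Thus
\[
u(x)=\inf\{u_\cK(x)\colon\cK\subseteq\cD\text{ compact}\}.
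\]
For such $\cK$, every $\nu\in\cN$ is dominated setwise by an element of $\hat\cD$: in the mixture, replace $2^{-k}\nu_k$ by $\nu_k$ and $0$ by $\nu_1$. As $V$ is non-increasing, \eqref{eq:compact} shows that $u_\cK(x)\ge v(y)+xy$ for some $y\ge0$. Since $v$ is non-increasing, $v(0)\ge\inf_{z>0}(v(z)+xz)$. So in all cases
\[
u(x)\ge\inf_{z>0}\big(v(z)+xz\big),
\]
and equality holds throughout \eqref{eq:chain}. This proves the first formula in 2. It also proves 3., where the maximum is attained at $\hat X$.

By Lemma~\ref{lem:var}, $E_P[V(d\mu/dP)]$ is jointly convex in $(P,\mu)$. As $\cP$ and $\hat\cD$ are convex, $v$ is convex. It is also finite and non-increasing on $(0,\infty)$, so the second formula in 2.\ follows by biconjugation.
\end{proof}

\begin{rem}
The polar representation of $\cC$ is not needed for existence, but it cannot be omitted from the minimax identity. Let $\Omega=[0,1]$ and $\cP=\fP(\Omega)$, which is compact and submodular. Let $\cC$ consist of all Borel $X$ with $0\le X\le2$ such that $\{X>1\}$ is meager. This set is convex, solid, and closed under lower limits, and $u(1)=U(1)$. But every $P$ is concentrated on a meager set, so $\sup_{X\in\cC}E_P[U(X)]=U(2)$ for all $P$.
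\end{rem}

\section{Mass Transport with Uncertain Marginals}\label{sec:transport}

Let $d\ge2$, and let $\cP_i$ be a model on $(\Omega_i,\mathcal F_i)$ with upper expectation $\uE_i$, $i=1,\dots,d$. Put $\Omega:=\Omega_1\times\dots\times\Omega_d$. Let $\Pi$ be the set of all $\pi\in\fP(\Omega)$ whose $i$-th marginal $\pi_i$ lies in $\cP_i$ for every $i$. For functions $f_i$ on $\Omega_i$ we write $(\oplus f)(\omega):=\sum_if_i(\omega_i)$. For any $h\colon\Omega\to[0,\infty]$ define
\[
\Gamma(h):=\inf\Big\{\sum_{i=1}^d\uE_i[f_i]\colon f_i\in\cL_+(\Omega_i),\ \oplus f\ge h\Big\}.
\]

\begin{thm}\label{thm:transport}
Let $\cP_1,\dots,\cP_d$ be compact models, and suppose that $\cP_1,\dots,\cP_{d-1}$ have the Koml\'os property. Then, for every upper semianalytic $h\colon\Omega\to[0,\infty]$,
\[
\sup_{\pi\in\Pi}\pi[h]=\Gamma(h),
\]
and the infimum defining $\Gamma(h)$ is attained by Borel functions.
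\end{thm}

For singletons $\cP_i$ this is Kellerer's theorem for non-negative costs. The new ingredient is the following closedness result, which needs no topology.

\begin{prop}\label{prop:closed}
Let the measurable spaces and $\cP_d$ be arbitrary, and suppose that $\cP_1,\dots,\cP_{d-1}$ have the Koml\'os property. If $0\le h_n\uparrow h$, then $\Gamma(h_n)\uparrow\Gamma(h)$. Moreover, the infimum defining $\Gamma(h)$ is attained.
\end{prop}
\begin{proof}
We may assume that $\gamma:=\lim_n\Gamma(h_n)<\infty$. Choose $f^n=(f^n_1,\dots,f^n_d)$ with $\oplus f^n\ge h_n$ and $\sum_i\uE_i[f^n_i]\le\gamma+1/n$. After passing to a subsequence, $\uE_i[f_i^n]\to a_i$ for each $i$, and $\sum_ia_i\le\gamma$. Let $w$ be given by Lemma~\ref{lem:diag} for the sequences $(f_i^n\wedge L)_{n\in\N}$, where $i<d$ and $L\in\N$. Put
\[
f_{i,L}:=\limsup_n\sum_kw_{n,k}(f_i^k\wedge L),\qquad f_i:=\sup_Lf_{i,L}\qquad(i<d),
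\]
and
\[
f_d:=\liminf_n\sum_kw_{n,k}f_d^k .
\]
For $i<d$ we have $\uE_i[f_{i,L}]\le a_i$, and $f_{i,L}$ increases with $L$. Hence $\uE_i[f_i]\le a_i$. Fatou's lemma gives $\uE_d[f_d]\le a_d$.

Fix $\omega$, $m$, and $L$. Since all terms are non-negative,
\[
\sum_{i<d}\big(f_i^k(\omega_i)\wedge L\big)+f_d^k(\omega_d)\ge h_m(\omega)\wedge L,\qquad k\ge m .
\]
Average this with the weights $w_{n,k}$, and let $n\to\infty$ along a subsequence which realizes the lower limit $f_d(\omega_d)$. This gives $\sum_{i<d}f_{i,L}(\omega_i)+f_d(\omega_d)\ge h_m(\omega)\wedge L$. Letting $L,m\to\infty$, we obtain $\oplus f\ge h$. Thus $\Gamma(h)\le\sum_i\uE_i[f_i]\le\gamma\le\Gamma(h)$, which proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
We may assume that all $\Omega_i$ are compact, extending $h$ by zero. Write $T(h):=\sup_{\pi\in\Pi}\pi[h]$. Clearly $T(h)\le\Gamma(h)$. Attainment was shown in Proposition~\ref{prop:closed}.

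First let $h\geq 0$ be bounded and upper semicontinuous. For $\pi\in\fP(\Omega)$, $P_i\in\cP_i$, and continuous real-valued $f_i$, consider
\[
G:=\pi[h]+\sum_i\big(P_i[f_i]-\pi_i[f_i]\big).
\]
The infimum of $G$ over $f$ is $\pi[h]$ if $\pi_i=P_i$ for all $i$, and $-\infty$ otherwise. Theorem~\ref{thm:fan}, applied to $-G$, gives
\[
T(h)=\inf_f\Big(\sum_i\uE_i[f_i]+\max(h-\oplus f)\Big).
\]
Given $f$, add the constant $\max(h-\oplus f)$ to $f_1$. Then $\oplus f\ge h\ge0$, so $\sum_i\min f_i\ge0$. After adding constants with sum zero, all $f_i$ are non-negative. Hence $T(h)=\Gamma(h)$. If such functions $h_n$ decrease to $h$, then $T(h_n)\downarrow T(h)$, because $\Pi$ is compact and $\pi\mapsto\pi[h_n]$ is upper semicontinuous.

Next let $h$ be upper semianalytic with values in $[0,L]$. For $A\subseteq\Omega\times[0,L]$ put
\[
h_A(\omega):=\sup\big(\{0\}\cup\{t\colon(\omega,t)\in A\}\big),\qquad\Phi(A):=\Gamma(h_A).
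\]
If $A_n\uparrow A$, then $h_{A_n}\uparrow h_A$, so $\Phi(A_n)\to\Phi(A)$ by Proposition~\ref{prop:closed}. If the $A_n$ are compact and $A_n\downarrow A$, then the $h_{A_n}$ are upper semicontinuous and decrease to $h_A$, so $\Phi(A_n)\to\Phi(A)$ by the previous paragraph. The set $A:=\{(\omega,t)\colon0\le t<h(\omega)\}$ is analytic, and $h_A=h$. By Theorem~\ref{thm:choquet},
\[
\Gamma(h)=\sup_{K\subseteq A\text{ compact}}\Gamma(h_K)=\sup_{K\subseteq A\text{ compact}}T(h_K)\le T(h).
\]
For unbounded $h$, apply this to $h\wedge L$ and use Proposition~\ref{prop:closed} once more.
\end{proof}

\begin{cor}\label{cor:couplings}
In the situation of Theorem~\ref{thm:transport} the following hold.
\begin{enumerate}
\item An analytic set $N\subseteq\Omega$ is null for all $\pi\in\Pi$ if and only if there are Borel sets $N_i$, null for all measures in $\cP_i$, with $N\subseteq\bigcup_i\{\omega\colon\omega_i\in N_i\}$.
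\item If $\cP_d$ also has the Koml\'os property, then so does the compact model $\Pi$.
\end{enumerate}
\end{cor}
\begin{proof}
For the non-trivial direction of 1., take optimal potentials for the indicator of $N$ and put $N_i:=\{f_i>0\}$.

For 2., we may assume that $0\le X_n\le b$. Let $f^n$ be optimal potentials for $X_n$. Truncating them at $b$ keeps them optimal. Pass to a subsequence along which $\uE_i[f^n_i]\to a_i$ for each $i$. Then $\sum_ia_i\le\limsup_nT(X_n)$. Let $w$ be given by Lemma~\ref{lem:diag} for the $d$ sequences $(f^n_i)_n$, and put $f_i:=\limsup_n\sum_kw_{n,k}f_i^k$. Then $\limsup_n(wX)_n\le\oplus f$ and $T(\oplus f)\le\sum_ia_i$.
\end{proof}

In particular, the set of all couplings of $d$ given marginals on Polish spaces has the Koml\'os property. So Theorem~\ref{thm:dual} applies under dependence uncertainty when $U$ is bounded from above.

\section{A Compact Model without Duality}\label{sec:counter}

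Let $\Xi:=\{0,1\}^\N$ and $\Omega:=[0,1]^\N\times\Xi$, with elements $(p,\xi)$. Let $\cP_*$ be the set of all $P\in\fP(\Omega)$ such that
\[
E_P[\varphi(p)\xi_n]\le E_P[\varphi(p)p_n]\qquad\text{for all $n$ and all continuous $\varphi\ge0$.}
\]
This is a compact model. The inequality extends to bounded Borel $\varphi\ge0$. For the Borel set $B:=\{p\colon p_n\to0\}$ we therefore have
\begin{equation}\label{eq:zero}
P[p\in B,\ \xi_n=1]\to0,\qquad P\in\cP_* .
\end{equation}

\begin{thm}\label{thm:counter}
\begin{enumerate}
\item For $d=2$ and $\cP_1=\cP_2=\cP_*$, there is a Borel indicator function $h$ with $\sup_{\pi\in\Pi}\pi[h]=0$ and $\Gamma(h)=1$.
\item For $\cP=\cP_*$ and $U(t)=t\wedge1$, there is a Borel set $\cD$ of probability measures such that $v\equiv1$ and $u(x)=x$ for $0<x<1$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:baire}
Let $F\colon\Xi\to[0,1]$ be Baire measurable and universally measurable. Suppose that $\mu[F]\le a$ for every $\mu\in\fP(\Xi)$ with $\mu[\xi_n=1]\to0$. Then $F\le a$ on a comeager set.
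\end{lem}
\begin{proof}
Otherwise there are a finite word $s$ and decreasing dense open sets $O_k$ such that $F>a$ at every point of $\bigcap_kO_k$ which begins with $s$. We partition the coordinates after $s$ into consecutive finite blocks $J_k$, and choose words $z_k\in\{0,1\}^{J_k}$ such that every $\xi$ which equals $z_k$ on $J_k$ lies in $O_k$. This is possible because there are only finitely many words preceding $J_k$, and we can extend $z_k$ for each of them in turn.

Let $\mu$ be the law of a sequence which begins with $s$ and, independently for each $k$, equals $z_k$ on $J_k$ with probability $1/k$ and vanishes on $J_k$ otherwise. Then $\mu[\xi_n=1]\to0$. By the Borel--Cantelli lemma, $\mu$ is concentrated on $\bigcap_kO_k$. Hence $\mu[F]>a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For a Borel function $f\colon\Omega\to[0,1]$ put $\check f(\xi):=\inf_{p\in B}f(p,\xi)$. The sets $\{\check f<t\}$ are analytic. If $p_n:=\mu[\xi_n=1]\to0$, then $\delta_p\otimes\mu\in\cP_*$, so $\mu[\check f]\le\uE[f]$. By Lemma~\ref{lem:baire},
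\begin{equation}\label{eq:generic}
\check f\le\uE[f]\quad\text{on a comeager set.}
\end{equation}
We write $1-\xi$ for the sequence $(1-\xi_n)$. The map $\xi\mapsto1-\xi$ is a homeomorphism of $\Xi$.

1. Let $h((p,\xi),(p',\xi'))$ be the indicator of $\{p\in B,\ p'\in B,\ \xi'=1-\xi\}$. For $\pi\in\Pi$ and every $n$,
\[
\pi[h]\le\pi_1[p\in B,\ \xi_n=1]+\pi_2[p\in B,\ \xi_n=1].
\]
So $\pi[h]=0$ by \eqref{eq:zero}. Let $f_1,f_2\geq0$ be Borel with $\oplus f\ge h$. We may truncate them at $1$. Then $\check f_1(\xi)+\check f_2(1-\xi)\ge1$ for all $\xi$, and \eqref{eq:generic} gives $\uE[f_1]+\uE[f_2]\ge1$. The potentials $(1,0)$ show that $\Gamma(h)=1$.

2. Let $\cD$ be the set of all $\nu\in\fP(\Omega)$ with $\nu[p\in B]=1$ and $\nu[\xi_n=1]\to1$. It is Borel, and $\hat\cD=\cD$ by dominated convergence. By \eqref{eq:zero}, each $\nu\in\cD$ is singular to each $P\in\cP_*$. Hence $v\equiv V(0)=1$.

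Let $X\in x\cC$ and $f:=1-X\wedge1$, so that $\uE[f]=1-I(X)$. Let $\mu\in\fP(\Xi)$ satisfy $\mu[\xi_n=1]\to1$, and let $\varepsilon>0$. By measurable selection \cite[Proposition 7.50]{BS1978}, there is a universally measurable map $q\colon\Xi\to B$ with $f(q(\xi),\xi)\le\check f(\xi)+\varepsilon$. The law of $(q(\xi),\xi)$ under $\mu$ belongs to $\cD$. Therefore $\mu[1-\check f]\le x+\varepsilon$, and $\varepsilon$ was arbitrary. Lemma~\ref{lem:baire}, applied to $\xi\mapsto1-\check f(1-\xi)$, shows that $1-\check f\le x$ on a comeager set. With \eqref{eq:generic} we conclude that $I(X)\le x$. For $x<1$, the constant $X=x$ attains this bound.
\end{proof}

\section{Applications}\label{sec:appl}

In this section $L^0_{c+}$ denotes, as in \cite{LS}, the cone of non-negative random variables modulo quasi-sure equality.

\subsection{The Transport Problem of \cite{LS}}

Let $\cP_1,\cP_2$ be compact models, one of which has the Koml\'os property. Let $\mathcal M_i$ be the set of measures dominated setwise by an element of $\cP_i$. This set is convex, solid, and weakly compact. Separation by continuous functions shows that it is the polar of $\{X\colon\uE_i[X]\le1\}$, so it is an admissible set of marginals in \cite[Section 7.6]{LS}.

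That section compares two subsets of $L^0_{c+}$: the claims whose transport value is at most one, and the claims dominated by potentials of total cost at most one. It shows that they coincide if and only if the second set is sensitive and sequentially order closed. Every measure with marginals in $\mathcal M_1$ and $\mathcal M_2$ is dominated by an element of $\Pi$, as one sees by adding the normalized product of the two deficits. Potentials of finite cost are finite quasi surely. Hence Theorem~\ref{thm:transport} shows that the two sets coincide. With the pointwise order and $\cP_1=\cP_2=\cP_*$ they differ, by Theorem~\ref{thm:counter} applied to $2h$.

\subsection{Optimal Investment}

Let $\cC\subseteq L^0_{c+}$ contain $1$ and be convex, solid, and sequentially order closed. Suppose that $\cC$ is bounded in probability under each $P\in\cP$, which is the absence of arbitrage of the first kind. For $(X_n)\subseteq\cC$, the variables $\inf_{k\ge n}X_k$ lie in $\cC$ and increase to a limit which is finite quasi surely. So $\cC$ is closed under lower limits. Under (A) and \eqref{eq:growth}, Theorem~\ref{thm:exist} then provides an optimal terminal wealth in $x\cC$ itself.

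Suppose that a superhedging theorem identifies the Borel claims which can be hedged from unit capital with the polar of an analytic set $\cD$ of martingale measures. Then Theorem~\ref{thm:dual} applies to this market for every compact set of priors satisfying (A) and $v<\infty$. The set $\cD$ need not be compact, and no density of continuous claims is required.

\subsection{Maximin Tests and E-variables}

Let $\cD$ be an analytic set of probability measures, regarded as a null hypothesis, and let the compact model $\cP$ be the alternative. The choice $U(t)=t\wedge1$ gives $V(y)=(1-y)^+$, and the choice $U=\log$ gives $V(y)=-\log y-1$. Theorem~\ref{thm:dual} then reads as follows, where $H$ denotes relative entropy.

\begin{cor}
\begin{enumerate}
\item If $\cP$ has the Koml\'os property and $\alpha\in(0,1)$, there is a maximin test of level $\alpha$. More precisely, with $\varphi$ ranging over the Borel functions with values in $[0,1]$,
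\[
\max\Big\{\lE[\varphi]\colon\sup_{\nu\in\cD}\nu[\varphi]\le\alpha\Big\}=\inf_{P\in\cP,\ \nu\in\hat\cD,\ y>0}\big((P-y\nu)^+[\Omega]+\alpha y\big).
\]
\item If $\cP$ is submodular and the right-hand side below is finite, there is a Borel e-variable which is growth rate optimal in the worst case in the sense of \cite{GHK2024}:
\[
\max_{X\in\cC}\,\inf_{P\in\cP}E_P[\log X]=\inf_{P\in\cP,\ \nu\in\hat\cD}H(P\,|\,\nu).
\]
\end{enumerate}
\end{cor}

Every standard Borel space carries a compact metrizable topology which generates its $\sigma$-algebra, and the analytic sets of measures do not depend on this choice. So the corollary covers contamination and total variation neighborhoods on every standard Borel space.

\end{document}
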